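# Exact Collimation of Atoms Escaping from Quadrupole Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time motion of a neutral atom of arbitrary spin, in a quadrupole field with a transverse bias, is derived from the Schrödinger equation without semiclassical or averaging approximations. For every initial state, the accelerated part of the wave function collects into finitely many beams along the axis. In a divergence-free field their width grows as $|z|^{(1+\sqrt3)/4}$. For spin $1/2$ and a constant bias, every state is emitted completely. A one-sided beam results from displacing the source along the axis. In a strong constant bias, spin polarization alone does not produce one.

## 1. Introduction

An atom laser must send its atoms in a definite direction. In the first experiments this direction was set by gravity or by photon recoil [1,2]. Yukalov and Yukalova proposed using the magnetic fields of the trap instead [3–5]. They considered a quadrupole field with a transverse bias, factorized the equations for the mean position and spin, and averaged over the spin precession. For spins initially along the axis, they found a narrow beam leaving on one side. Later work added gravity, collisions and different trap shapes, within the same approximations [6,7].

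Those approximations cannot describe the splitting of a wave packet into Zeeman components, or its passage through the zero of the field. The fully quantum studies of the quadrupole field known to us concern resonance energies and lifetimes [8,9]. They do not determine where the escaping atoms go.

The closest rigorous results concern scalar potentials. For potentials homogeneous of degree zero, scattering states concentrate along critical directions [10], and only the stable directions are occupied [11,12]. The general theorem of Ref. [11] uses normal forms and a nonresonance condition. Repulsive scalar potentials are treated in Ref. [13]. Our potential is matrix valued, unbounded and time dependent, and its unstable directions form a whole circle, so these theorems do not apply.

In this paper we treat the fields of Ref. [5] exactly and prove four statements.

1. Collimation holds for every spin, every initial state, and every bias with bounded time derivative. No small parameter is needed (Eq. (33)).
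2. A polarized source displaced by $d$ along the axis feeds a single beam with probability $1-O(1/d)$ (Eq. (34)).
3. The beam width obeys a power law with matching upper and lower bounds. The exponent does not depend on the spin, the bias or the state (Eq. (37)).
4. For a constant bias and half-integer spin, everything except bound states is emitted. For spin $1/2$ there are no bound states (Eq. (41)).

We also show that the one-sidedness predicted in Ref. [5] for a constant bias fails for a cold packet (Eq. (38)).

We use propagation estimates of the type introduced in Refs. [14,15], Cook's method, and analytic functions of the dilation generator as in Ref. [16]. The unstable directions are excluded by a comparison of two logarithmic growth rates, which needs no normal form.

## 2. Evolution Equations

Consider one atom of spin $s=\frac12,1,\frac32,\dots$, with spin matrices $S$ and wave function $\psi\in L^2(\mathbb R^3;\mathbb C^{2s+1})$. Set $\hbar$, the mass, and the product of the magnetic moment and the radial gradient equal to one. Then

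$$H(t)=\tfrac12p^2-S\cdot\big(Gr+h(t)\big),\qquad G={\rm diag}(1,1,\lambda).\tag{1}$$

We assume only that

$$\beta\equiv|\lambda|>1,\qquad h\in C^1,\qquad h_z=0,\qquad \sup_t|\dot h|<\infty .\tag{2}$$

A divergence-free field has $\lambda=-2$. Constant and rotating biases of any amplitude and frequency are allowed. The strict inequality is needed, since (1) is isotropic for $\lambda=1$, $h=0$.

The commutator of $H$ with any power of $r^2+p^2$ is form bounded by that power. By the commutator theorem [17] and Gronwall's inequality, the propagator $U(t,T)$ exists and preserves Schwartz functions. We write $U(t)=U(t,0)$. Unless stated otherwise, $\psi(0)$ is a normalized Schwartz function.

Move the origin to the zero of the field. The Hamiltonian becomes

$$H=H_0+c\cdot p,\qquad H_0=\tfrac12p^2-S\cdot Gr,\qquad c=\dot h .\tag{3}$$

The shift is $O(t)$, and all lengths in our final statements grow faster than $t$. These statements therefore hold in both frames.

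The Heisenberg equations are $\dot r=p+c$, $\dot p=GS$ and $\dot H_0=-S\cdot Gc$. For $t\ge1$ introduce

$$\tau=\ln t,\qquad u=r/t^2,\qquad v=p/t,\qquad w=v-2u .\tag{4}$$

A prime on an observable denotes its Heisenberg derivative in $\tau$. Then

$$u'=w+c/t,\qquad w'=GS-2u-3w-2c/t,\qquad [u_j,w_k]=i\delta_{jk}t^{-3}.\tag{5}$$

Commuting a monomial in $r,p$ with $H$ replaces either a factor $r$ by $p+c$, or a factor $p$ by a bounded matrix. Induction and Duhamel's formula give

$$\|Q\psi(t)\|\le C_Q,\qquad \|H_0\psi(t)\|\le Ct\tag{6}$$

for every monomial $Q$ in $u,v$. For a smooth matrix function $Y(u)$ commuting with $S\cdot Gu$,

$$Y'=\tfrac12(w\cdot\nabla Y+\nabla Y\cdot w)+c\cdot\nabla Y/t .\tag{7}$$

## 3. Scale Separation

Here the separation of fast and slow motions follows from the equations at large $t$. Let $\eta(\tau)\ge t^{-1/2}$ denote a function with $\int_0^\infty\eta^2d\tau<\infty$. It may depend on the state and on cutoffs, and it will be enlarged finitely many times.

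Equations (5) give the exact identity

$$\big(\tfrac12w^2+u^2-S\cdot Gu\big)'=-3w^2+\frac ct\cdot(2u-2w-GS).\tag{8}$$

The observable on the left has a bounded mean by (6). Integration gives

$$\|w\psi\|=O(\eta).\tag{9}$$

Put $N(u)=|Gu|$ and $b=Gu/N$. Let $\Pi_m(u)$ project on $S\cdot b=m$, for $m=-s,\dots,s$. Define

$$W_m=u^2-mN,\qquad D=S\cdot Gu-2u^2=\sum_mD_m\Pi_m,\qquad D_m=-u\cdot\nabla W_m .\tag{10}$$

The definition of $H_0$ can be rewritten as

$$D=\tfrac12w^2+u\cdot w+w\cdot u-H_0/t^2 .\tag{11}$$

Take a real $f\in C_0^\infty(\mathbb R^3)$. Insert (11) on the right in $\langle f^2D\psi,D\psi\rangle$, and move one factor of $w^2$ to the left. This gives $\|fD\psi\|^2\le C\eta^2+C\eta\|fD\psi\|$, so that

$$\|f(u)D\psi\|=O(\eta).\tag{12}$$

We now show that, if also $0\notin{\rm supp}f$,

$$X\equiv\|f\,\nabla W_m\,\Pi_m\psi\|=O(\eta).\tag{13}$$

Where $D_m\ne0$, this follows from (12). Since $D_{m'}-D_m=(m'-m)N$, a partition of unity leaves only the case in which all $D_{m'}$ with $m'\ne m$ are nonzero on ${\rm supp}f$. Then $\|f(1-\Pi_m)\psi\|=O(\eta)$ by (12). Using (5), (7) and

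$$\Pi_m(GS-2u)\Pi_m=-\nabla W_m\,\Pi_m ,$$

we obtain

$$\frac d{d\tau}{\rm Re}\langle\psi,f^2\nabla W_m\cdot w\,\psi\rangle=-X^2+O(\eta X+\eta^2).$$

The mean on the left is bounded, and integration proves (13).

For $m\le0$, the function $W_m$ has no critical points with $u\neq0$. For $m>0$ they are

$$u_m^\pm=\pm\tfrac12m\beta\,e_z,\qquad \mathcal C_m=\{u_z=0,\ |u_\perp|=m/2\}.\tag{14}$$

Let $\mathcal C$ be the union of these points, these circles and the origin. Let $f\in C_0^\infty(\mathbb R^3\setminus\mathcal C)$. Let $0\le\chi\le1$ be a smooth cutoff that equals one near one of the sets (14) and is supported close to it. On that set $D_m=0$, so (12) and (13) give

$$\|f\psi\|+\|\chi(1-\Pi_m)\psi\|+\|\chi\nabla W_m\,\psi\|=O(\eta).\tag{15}$$

The squares of the norms in (9) and (15) are integrable in $\tau$, and their derivatives are bounded by (5)–(7). Hence all these norms tend to zero. Since $\|u\psi\|$ is bounded, the distribution of $u$ concentrates on $\mathcal C$.

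Finally, $\nabla\chi$ is supported away from $\mathcal C$. Thus $d\|\chi\psi\|^2/d\tau=O(\eta^2)$, and each of the sets (14) has a limiting occupation $\lim\|\chi\psi\|^2$, independent of $\chi$.

## 4. Equatorial Motion

The circle $\mathcal C_m$ describes atoms accelerated in the plane $z=0$. Such classical trajectories exist. We show that the limiting occupation $n$ of the circle is nevertheless zero.

Let $\chi$ be supported within a distance $\varepsilon$ of $\mathcal C_m$, and let $\vartheta$ be the azimuth of $u$. The vector

$$e(u)=e^{i(m-S_z)\vartheta}\,e^{-iS_y\arccos b_z}|m\rangle$$

is smooth and single valued near the circle. It spans the range of $\Pi_m$ and satisfies $e^*\nabla e=im(1-b_z)\nabla\vartheta$. The scalar function $\phi=\chi e^*\psi$ has $\|\phi\|^2\to n$ and obeys

$$i\partial_\tau\phi=t\big(\tfrac12p^2+c\cdot p-mN(r)\big)\phi+i\mathcal R,\qquad \mathcal R=w\cdot\big[\nabla(\chi e^*)\big]\psi+O(1/t).$$

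Errors in vectors are always meant in the $L^2$ norm.

Write $N(r)=|r_\perp|+\beta^2z^2/(N(r)+|r_\perp|)$. Make the unitary substitution $\phi\to t^{-1/4}e^{iq^2/4}\phi$, where $q=z/\sqrt t$. The momentum conjugate to $q$ is then $\pi=\sqrt t\,p_z-q/2$, and

$$i\partial_\tau\phi=\big(\tfrac12\pi^2-\tfrac12\Omega^2q^2-\tfrac12q\,\delta\,q+H_\perp\big)\phi+i\mathcal R,\qquad \Omega^2=2\beta^2+\tfrac14 .\tag{16}$$

Here $H_\perp$ is symmetric and acts on $x,y$ only, and $\delta=2m\beta^2/(N(u)+|u_\perp|)-2\beta^2$. Multiply $\delta$ by fixed cutoffs in $u_z/\varepsilon$ and $(|u_\perp|-m/2)/\varepsilon$ that equal one on ${\rm supp}\,\chi$. This leaves (16) unchanged, and now

$$|(q\partial_q)^j\delta|\le C_j\varepsilon\qquad(j\ge0)\tag{17}$$

everywhere, with $C_j$ independent of $\varepsilon$.

Let $A=(q\pi+\pi q)/2$ and $\langle\alpha\rangle=(1+\alpha^2)^{1/2}$. We follow the mean of $\Phi(A)$, where

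$$\Phi(\alpha)={\rm arsinh}(\alpha/2)+K\arctan(\alpha/2).\tag{18}$$

This function is analytic for $|{\rm Im}\,\alpha|<2$. For real $\alpha$ and $0\le y\le1$,

$${\rm Re}\,[4+(\alpha+iy)^2]^{-1/2}\ge\langle\alpha\rangle^{-1}-C\langle\alpha\rangle^{-2},\qquad {\rm Re}\,[4+(\alpha+iy)^2]^{-1}\ge C^{-1}\langle\alpha\rangle^{-2}.$$

Integrating over $y$, we can fix $K$ so large that

$$\Gamma(\alpha)\equiv{\rm Im}\,\Phi(\alpha+i)\ge\langle\alpha\rangle^{-1}+6\langle\alpha\rangle^{-2}.\tag{19}$$

On Schwartz functions,

$$q\,\Phi(A)=\Phi(A+i)\,q,\qquad \pi\,\Phi(A)=\Phi(A-i)\,\pi .\tag{20}$$

The first relation is a contour shift in the Mellin representation of $A$. It holds for any polynomially bounded function analytic near the strip $0\le{\rm Im}\,\alpha\le1$. The second is its Fourier transform. From (16) and (20),

$$\frac d{d\tau}\langle\phi,\Phi(A)\phi\rangle=I+\frac1{2i}\langle q\phi,Z\,q\phi\rangle+2{\rm Re}\langle\Phi(A)\phi,\mathcal R\rangle,\tag{21}$$

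where

$$I=\langle\pi\phi,\Gamma(A)\pi\phi\rangle+\Omega^2\langle q\phi,\Gamma(A)q\phi\rangle,\qquad Z=\delta\,\Phi(A+i)-\Phi(A-i)\,\delta .$$

To bound the first term, take $g(\alpha)=(\alpha+i)^{-1}+6i(\alpha+i)^{-2}$. Then $|g|\le\Gamma$ on the real line, and $q\,g(A)\pi=g(A+i)(A+i/2)$. Direct calculation gives

$${\rm Re}\big[g(\alpha+i)(\alpha+i/2)\big]=1+\frac{18\alpha^2}{(\alpha^2+4)^2}\ge1 .$$

By the Cauchy–Schwarz inequality,

$$I\ge2\Omega\,|\langle q\phi,g(A)\pi\phi\rangle|\ge2\Omega\|\phi\|^2 .\tag{22}$$

For the second term, Appendix A and (19) give

$$|\langle q\phi,Zq\phi\rangle|\le C_0\varepsilon I,\tag{23}$$

with $C_0$ independent of $\varepsilon$.

For the third term, note that $t^{-3/2}q=u_z$ and $t^{-3/2}\pi=w_z+\frac32u_z$. Hence $A/t^3$ is a polynomial in $u,v$, to which (6) applies. Also,

$$|\Phi(\alpha+iy)|\le C+4\tau+|\alpha|t^{-4}\qquad(|y|\le1).$$

Near the circle, $|\partial W_m/\partial u_z|=|2-m\beta^2/N|\,|u_z|\ge|u_z|/C$, because $\beta\ne1$. So (9) and (15) give $\|w\phi\|+\|u_z\phi\|=O(\eta)$. The operator $w_\perp$ commutes with $A$, and $w_z$ is moved through $\Phi(A)$ by (20). Therefore

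$$\|\Phi(A)\phi\|\le C(1+\tau),\qquad \|w\,\Phi(A)\phi\|\le C(1+\tau)\eta .$$

By (15) and $b_z=O(u_z)$, we have $[\nabla(\chi e^*)]\psi=-im\nabla\vartheta\,\phi+O(\eta)$. The leading part comes from the Berry phase around the circle. It does not contribute to (21), because $w\cdot\nabla\vartheta$ is symmetric and commutes with $\Phi(A)$. In the remaining part we move $w$ to the left, which gives

$$|{\rm Re}\langle\Phi(A)\phi,\mathcal R\rangle|\le C(1+\tau)\eta^2 .\tag{24}$$

Since $\eta^2$ is integrable, the integral of (24) from $0$ to $\tau$ is $o(\tau)$. Thus (21)–(24) imply

$$\liminf_{\tau\to\infty}\tau^{-1}\langle\phi,\Phi(A)\phi\rangle\ge2\Omega(1-C_0\varepsilon)\,n .$$

On the other hand, $\Phi(\alpha)\le C+3\tau+|\alpha|t^{-3}$, so by (6) the same limit is at most $3n$. Now $2\Omega=\sqrt{1+8\beta^2}>3$ exactly when $\beta>1$. Taking $\varepsilon$ small, we conclude that

$$n=0 .\tag{25}$$

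## 5. Axial Beams

Fix $m>0$ and put $a=m\beta$. We treat the point $u_m^+$; the point $u_m^-$ is handled identically. For $t\ge T$, take either of the reference trajectories

$$\ell(t)=\tfrac12at^2,\qquad \ell(t)=\tfrac12a\big[T^2+(t-T)^2\big].\tag{26}$$

In both cases $\ddot\ell=a$, the ratio $\bar u=\ell/t^2$ lies in $[a/4,a/2]$, and $|\bar u-a/2|\le aT/t$. Define the deviations

$$\xi=(r-\ell e_z)/t^2,\qquad \zeta=(p-\dot\ell e_z)/t .$$

For small $\xi$,

$$mN(u)=a(\bar u+\xi_z)+\tfrac12\kappa\,\xi_\perp^2+\rho,\qquad \kappa=\frac m{\beta\bar u}=\frac2{\beta^2}+O(T/t),\tag{27}$$

where $\rho$ is smooth and vanishes to third order at $\xi=0$, uniformly in $t$ and $T$. Put

$$\nu=\frac12\left(1+\sqrt{1+\frac8{\beta^2}}\right)\in(1,2),\qquad \gamma=2-\nu,\qquad \varepsilon_t=\varepsilon\,(T/t)^{\gamma/2},\tag{28}$$

with $\varepsilon$ small and $T\ge\varepsilon^{-1/2}$. In this section and the next, $C$ is independent of $\varepsilon$ and $T$.

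Let $0\le\chi_0\le1$ be smooth, equal to one on the unit ball and to zero outside the ball of radius 2. In (27), replace $\rho$ by $\tilde\rho=\rho\,\chi_0(\xi/2\varepsilon_t)$. The resulting function, multiplied by $-t^2$, is a scalar potential $\tilde V$. It equals $-mN(r)$ for $|\xi|\le2\varepsilon_t$, and it is quadratic up to a smooth term of compact support.

Let $\phi(t)$ evolve under $p^2/2+c\cdot p+\tilde V$ from a Schwartz function $\phi_T$ with $\|\phi_T\|\le1$. For this comparison dynamics,

$$\xi'=\zeta-2\xi+c/t,\qquad \zeta'=-\zeta+\kappa\,\xi_\perp+\nabla\tilde\rho,\qquad |\nabla\tilde\rho|\le C\varepsilon_t|\xi| .\tag{29}$$

With $\kappa=2/\beta^2$, the linear part is diagonalizable with exponents $\nu-2$, $-\nu-1$, $-1$ and $-2$. The largest is $-\gamma>-1$. The integrals of $|\kappa-2/\beta^2|$ and of $\varepsilon_t$ over $\tau\ge\ln T$ are uniformly bounded. Apply the operator equations (29) to $\phi_T$ and use Gronwall's inequality. This gives

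$$\|\xi\phi(t)\|+\|\zeta\phi(t)\|\le C\mu_T\,(T/t)^\gamma,\qquad \mu_T\equiv\|\xi\phi_T\|+\|\zeta\phi_T\|+1/T .\tag{30}$$

Let $e(u)$ now be a smooth unit vector spanning the range of $\Pi_m$ near the positive axis, depending only on the direction of $u$. Set

$$J(t)=\chi_0(\xi/\varepsilon_t)\,e(\bar ue_z+\xi).$$

In $(\partial_\tau+itH)J\phi$ the potential terms cancel, and only derivatives of $J$ remain. The first and second $\xi$-derivatives are $O(\varepsilon_t^{-1})$ and $O(\varepsilon_t^{-2})$. The second comes with a factor $t^{-3}\le\varepsilon_t/t$. The $\tau$-derivative at fixed $\xi$ is $O(|\xi|/\varepsilon_t)$, since $\partial e/\partial u_z=0$ on the axis. Hence

$$\|(\partial_\tau+itH)J\phi\|\le C\varepsilon_t^{-1}\big(\|\xi\phi\|+\|\zeta\phi\|+1/t\big).$$

By (30), this is integrable in $\tau$. Duhamel's formula gives

$$\sup_{t\ge T}\|U(t,T)J(T)\phi_T-J(t)\phi(t)\|\le C\mu_T/\varepsilon .\tag{31}$$

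Now take the first trajectory (26), for which $\xi=u-u_m^+$ and $\zeta=w+2\xi$. Put $\chi=\chi_0(\xi/\varepsilon)$ and $\phi_T=\chi e^*\psi(T)$. By Section 3, $\mu_T\to0$ and $J(T)\phi_T-\chi\psi(T)\to0$. With $\hat\chi_t=U(t)^*\chi U(t)$, we obtain

$$\sup_{t\ge T}\|U(t)\hat\chi_T\psi(0)-J(t)\phi(t)\|\to0\qquad(T\to\infty).\tag{32}$$

Since $\|(1-\chi)J\phi\|\le\|\xi\phi\|/\varepsilon$, it follows that $(1-\hat\chi_t)\hat\chi_T\psi(0)\to0$ uniformly in $t\ge T$. Therefore $\langle\hat\chi_t\psi(0),\hat\chi_T\psi(0)\rangle$ tends to the occupation of $u_m^+$. So does $\|\hat\chi_t\psi(0)\|^2$. Hence $\hat\chi_t\psi(0)$ is Cauchy.

By density, $\hat\chi_t$ has a strong limit $P_m^+$. By (15), $\hat\chi_t^2$ has the same limit, so $P_m^+$ is a projection. Projections for different points are orthogonal, because their cutoffs have disjoint supports. By (25), all remaining probability concentrates at $u=0$. This proves the first result.

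*Under conditions (2), there are mutually orthogonal projections $P_0$ and $P_m^\pm$, $0<m\le s$, with sum one, such that for every bounded continuous $f$*

$$\operatorname*{s-lim}_{t\to\infty}\;U(t)^*f(2r/t^2)\,U(t)=f(0)P_0+\sum_{m>0,\,\pm}f(\pm m\beta e_z)\,P_m^\pm .\tag{33}$$

Thus, in any state, a nonzero asymptotic acceleration points along the axis and takes one of finitely many values.

The second trajectory (26) shows how to fill a single beam. Let $f$ be a fixed normalized Schwartz function, and let

$$\psi_d=f(r-de_z)\,|S_z=m\,{\rm sgn}\lambda\rangle .$$

Shift the clock so that the motion starts at $T=\sqrt{2d/a}$. This does not affect the limit (33). Then $\ell(T)=d$ and $\dot\ell(T)=0$.

Take for $\phi_T$ the spatial factor of $\psi_d$, so that $\mu_T\le C/T$. Moreover, $\|\psi_d-J(T)\phi_T\|\le C\mu_T/\varepsilon$. As $t\to\infty$, the support of $J(t)$ shrinks to $u_m^+$. With $\varepsilon$ fixed, (31) gives the second result.

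*For large $d$,*

$$\|P_m^+\psi_d\|^2\ge1-C/d,\tag{34}$$

*where $C$ depends only on $f$, $s$, $\lambda$, $|h(0)|$ and $\sup|\dot h|$.*

In particular, no beam in (33) is empty for all states. Displacing the source is equivalent to adding a uniform axial field, so the direction is selected by magnetic fields alone.

## 6. Beam Width

Return to the first trajectory (26), for which $\kappa=2/\beta^2$. An upper bound on the width is contained in (30):

$$\|r_\perp\phi(t)\|\le C\mu_TT^\gamma\,t^\nu .\tag{35}$$

For the lower bound we use a finite-difference form of the positive commutator argument. Let $\xi(t),\zeta(t)$ be the Heisenberg operators of the comparison dynamics, starting at time $T$. For $\sigma>0$, let the superscript $\sigma$ denote conjugation by $e^{i\sigma p_x}$.

The conjugated operators also satisfy (29), with the initial $x$ increased by $\sigma$. Since $\nabla\tilde\rho$ is bounded, the differences $\xi^\sigma-\xi$ and $\zeta^\sigma-\zeta$ are bounded operators. We have $\|e^{ik\cdot\xi^\sigma}-e^{ik\cdot\xi}\|\le|k|\,\|\xi^\sigma-\xi\|$. By scaling, the Fourier transform of $\tilde\rho$ satisfies $\int|k|^2|\mathcal F\tilde\rho|\,dk\le C\varepsilon_t$. Hence

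$$\|\nabla\tilde\rho(\xi^\sigma)-\nabla\tilde\rho(\xi)\|\le C\varepsilon_t\|\xi^\sigma-\xi\| .$$

Gronwall's inequality, now in operator norm, compares the differences with the solution of the linear equations:

$$\|x^\sigma(t)-x(t)-\sigma j(t)\|\le C\varepsilon\,\sigma j(t),\qquad j(t)=\frac{(\nu-1)(t/T)^\nu+\nu(t/T)^{1-\nu}}{2\nu-1}.\tag{36}$$

Put $B=x(t)/\big(\sigma j(t)\big)$, so that $\|B^\sigma-B-1\|\le C\varepsilon$. The derivative of $\arctan$ has an integrable Fourier transform. Therefore

$$\|\arctan B^\sigma-\arctan(B+1)\|\le C\varepsilon .$$

The means of $\arctan B^\sigma$ and $\arctan B$ in the state $\phi_T$ differ by at most $C\sigma\|p_x\phi_T\|$. The function $\arctan(\alpha+1)-\arctan\alpha$ is positive, and it is bounded away from zero on $[-1,1]$. Consequently, for all $t\ge T$,

$$\int_{|x|\le\sigma j(t)}|\phi(t)|^2dr\le C\big(\sigma\|p_x\phi_T\|+\varepsilon\big).$$

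Since $|J\phi|\le|\phi|$, this bound and (35) transfer to $U(t)P_m^+\psi(0)$ through (32). We take the limits in the order $t\to\infty$, $\sigma\to0$, $T\to\infty$, $\varepsilon\to0$. Summing over the beams and using density, we get the third result.

*For every normalized initial state with $P_0\psi(0)=0$,*

$$\lim_{R\to\infty}\ \liminf_{t\to\infty}\ {\rm Prob}\big\{R^{-1}t^\nu\le|r_\perp|\le R\,t^\nu\big\}=1 .\tag{37}$$

The width is thus of exact order $|z|^{\nu/2}$, and the opening angle is of order $|z|^{\nu/2-1}$. For $\lambda=-2$ we have $\nu=(1+\sqrt3)/2$, so the angle decreases approximately as $|z|^{-0.317}$.

The law $x\sim z^{1/4}$, implied by the short-time equations of Ref. [5] and offered there as qualitative, is therefore not the long-time law. Since $\nu>1$, collimation here means a vanishing angle. The beam is not cooled transversely.

## 7. Constant Field

Let $h=h_0e_x$. The limit (33) is invariant under time shifts, so its projections commute with $H$.

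We first ask whether polarization alone can select a direction when $h_0>0$. In the laboratory frame, $H=H_0-h_0S_x$. Let $\psi(0)$ be the product of any unit spinor and a normalized Schwartz function with $f(x,-y,-z)=f(x,y,z)$. Put

$$Q=\sum_{m>0}(P_m^+-P_m^-),\qquad E_f=\tfrac12\|p^2f\|+s\|Nf\| .$$

Decompose $\psi(0)=\sum_j\psi_j$ into eigenvectors of $S_x$ with eigenvalues $j$. The rotation of space and spin by $180^\circ$ about the $x$ axis commutes with $H$ and reverses $Q$. It multiplies each $\psi_j$ by a phase. Hence $\langle\psi_j,Q\psi_j\rangle=0$.

For $j\ne k$, the relation $[H,Q]=0$ gives

$$h_0(j-k)\langle\psi_j,Q\psi_k\rangle=\langle H_0\psi_j,Q\psi_k\rangle-\langle\psi_j,QH_0\psi_k\rangle .$$

Here $\|Q\|\le1$, $\|H_0\psi_j\|\le E_f\|\psi_j\|$ and $\sum_{j\ne k}\|\psi_j\|\|\psi_k\|\le2s$. Summing, we obtain the following bound.

*For any initial polarization, the probabilities $n^\pm$ of emission along $\pm e_z$ satisfy*

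$$|n^+-n^-|\le4sE_f/h_0 .\tag{38}$$

The small parameter $\omega_1/\omega_2$ of Ref. [5] equals $h_0^{-3/2}$ in our units. For a fixed packet, emission therefore becomes symmetric in the limit where one-sided motion was predicted. The one-sided force of Ref. [5] arises in Eq. (29) of that paper, where the initial spin projection on the field is evaluated at the current position of the atom instead of the starting one.

It remains to find how much is emitted. Let $s$ be half-integer, and use the frame (3), where $H=H_0$. For a smooth real weight $\Lambda(r)$,

$$\ddot\Lambda=p\cdot(\nabla\nabla\Lambda)\,p-\tfrac14\Delta^2\Lambda+S\cdot G\nabla\Lambda .\tag{39}$$

Take $\Lambda=(1+r^2)^{1/2}$. It is convex, and $\Delta^2\Lambda=-15\Lambda^{-7}$. Hence $\ddot\Lambda\ge S\cdot Gr/\Lambda$.

Let $\theta(r)$ be smooth, radial and nondecreasing, equal to zero for $|r|\le1$ and to one for $|r|\ge2$. Put $\Pi_-=\sum_{m<0}\Pi_m$ and $\Theta=\theta\Pi_-$. Expanding ${\rm Re}\langle\Lambda^{-2}\psi,H\psi\rangle$ gives

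$$\|\Lambda^{-1}p\psi\|\le C(\|\psi\|+\|H\psi\|).$$

Since $|\nabla\Theta|\le C/\Lambda$ and $|\Delta\Theta|\le C$, the same bound holds for $\|H\Theta\psi\|$. Therefore, uniformly in time,

$$\tfrac12\langle\Theta\psi,|r|\,\Theta\psi\rangle\le\langle\Theta\psi,H\Theta\psi\rangle\le C(\|\psi\|+\|H\psi\|)^2 .\tag{40}$$

For half-integer spin, all the other components have $m\ge\frac12$. On them, $S\cdot Gr/\Lambda\ge\frac14$ when $|r|\ge2$. So for $R\ge2$,

$$\langle\psi,\ddot\Lambda\psi\rangle\ge\tfrac14-(\tfrac14+s\beta)\,{\rm Prob}\{|r|\le R\}-C_\psi/R .$$

Let $P_{\rm b}$ project on the closed span of the eigenvectors of $H$. The bound on $\Lambda^{-1}p$ shows that $1_{|r|\le R}(H+i)^{-1}$ is compact. By the RAGE theorem [17], the continuous spectral part of a state then has zero time-averaged probability in this ball. So the long-time average of ${\rm Prob}\{|r|\le R\}$ is at most $\|P_{\rm b}\psi\|^2$.

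Integrate twice in time and then let $R\to\infty$. By (6) and (33), $2\langle\psi,\Lambda\psi\rangle/t^2$ tends to $\sum m\beta\|P_m^\pm\psi\|^2$. Hence

$$\tfrac14\|\psi\|^2\le(\tfrac14+s\beta)\|P_{\rm b}\psi\|^2+s\beta\,\|(1-P_0)\psi\|^2 .$$

By density, this holds for all $\psi$. Eigenvectors lie in the range of $P_0$, and the inequality shows that no nonzero vector of that range is orthogonal to all of them. Together with Appendix B, this gives the fourth result.

*For a constant bias,*

$$P_0=P_{\rm b}\quad(s\ \text{half-integer}),\qquad P_0=0\quad(s=\tfrac12).\tag{41}$$

For spin $1/2$, therefore, every state ends in the two axial beams with probability one and obeys (37). This includes low-field-seeking states that are initially trapped.

All these results concern a single atom, without gravity, in a field that is linear in all of space. For integer spin or a time-dependent bias, we have not characterized the unaccelerated part $P_0$. The bound (38) is proved for a constant bias only.

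## Appendix A. Commutator Bound

We prove that $\|\langle A\rangle^{1/2}Z\langle A\rangle^{1/2}\|\le C\varepsilon$, which gives (23).

Let $E_j$ be the spectral projection of $A$ on $[j,j+1)$. For a bounded operator $Y$ with bounded commutator $[A,Y]$,

$$|j-k|\,\|E_jYE_k\|\le\|E_j[A,Y]E_k\|+2\|E_jYE_k\| .$$

Since $[A,\delta]=-iq\partial_q\delta$, four iterations and (17) give $\|E_j\delta E_k\|\le C\varepsilon\langle j-k\rangle^{-4}$. Now write

$$E_jZE_k=E_j\delta E_k\,[\Phi(A+i)-\Phi(k)]-[\Phi(A-i)-\Phi(k)]\,E_j\delta E_k .$$

In the strip $|{\rm Im}\,\alpha|\le1$, the derivative of $\Phi$ is at most $C/\langle{\rm Re}\,\alpha\rangle$. On the relevant blocks, both brackets are thus bounded by $C\langle j-k\rangle^2/\langle k\rangle$. Hence

$$\langle j\rangle^{1/2}\langle k\rangle^{1/2}\|E_jZE_k\|\le C\varepsilon\langle j-k\rangle^{-3/2}.$$

The right side is summable in $j-k$, and Schur's test finishes the proof.

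## Appendix B. Bound States

Let $s=\frac12$ and $H_0\psi=E\psi$ with $\psi\in L^2$. In momentum space this is a massless Dirac equation with a growing potential. Absence of eigenvalues for equations of this type is studied in Ref. [18]. We give a direct proof for our case.

First we show that $\psi$, which is smooth by ellipticity, decays rapidly. Put $M(L)=\int_{|r|>L}|\psi|^2$, with $L$ large. Testing the equation against $\Lambda^{-1}\theta^2(2r/L)\psi$, with an outer cutoff that is then removed, gives

$$\int_{|r|>L}\Lambda^{-1}|p\psi|^2\le CM(L/2).\tag{B1}$$

For $\Theta_L=\theta(r/L)\Pi_-$, we have $(H_0-E)\Theta_L\psi=[p^2/2,\Theta_L]\psi$. By (B1), the squared norm of the right side is at most $CM(L/2)$. As in (40), the mean of $H_0$ in $\Theta_L\psi$ is at least $\frac12L\|\Theta_L\psi\|^2$. Hence

$$\|\Theta_L\psi\|^2\le CL^{-2}M(L/2).$$

The right side of (39) has zero mean in $\psi$ for any weight with compactly supported gradient. Use the convex radial weight with radial derivative $\theta(r/2L)$, and cut off this derivative at a radius $R$. By (B1), the cutoff error vanishes as $R\to\infty$. Dropping the nonnegative kinetic term, we get

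$$\tfrac12\int\theta(r/2L)\,|(1-\Pi_-)\psi|^2\le s\beta\|\Theta_L\psi\|^2+CL^{-3}M(2L).$$

Thus $M(4L)\le CL^{-2}M(L/2)$. By iteration, $M$ decays faster than any power. By elliptic regularity, $\psi$ is a Schwartz function.

Let $f(k)$ be its Fourier transform at $p=Gk$. Then $2iS\cdot\nabla f=Vf$, where $V=|Gk|^2-2E$. For spin $1/2$ we have $(2S\cdot\nabla)^2=\Delta$, so

$$|(\Delta+V^2)f|\le|\nabla V|\,|f| .$$

Choose $k_0$ so that $V>0$, $k\cdot\nabla V\ge0$ and $|\nabla V|\le CV/|k|$ for $|k|\ge k_0$. Put $y=\ln|k|$ and $g=|k|^{l+1/2}\theta(k/k_0)f$, with $l>0$. In $L^2(\mathbb R_y\times\mathbb S^2)$,

$$|k|^{l+5/2}(\Delta+V^2)\big[\theta(k/k_0)f\big]=(\mathcal L-2l\partial_y)g,\qquad \mathcal L=\partial_y^2+l^2-\tfrac14+\Delta_{\mathbb S^2}+k^2V^2 .$$

Since $\mathcal L$ is symmetric and $\partial_y$ is antisymmetric,

$$\|(\mathcal L-2l\partial_y)g\|^2\ge2l\,\big\langle g,[\partial_y(k^2V^2)]\,g\big\rangle\ge4l\,\big\||k|Vg\big\|^2 .$$

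The norm on the left is at most $C\||k|Vg\|+C(2k_0)^l$, with $C$ independent of $l$. The last term comes from derivatives of the cutoff. So $\||k|Vg\|\le C(2k_0)^l$ for all large $l$, which forces $f=0$ for $|k|>2k_0$.

Finally, $f$ solves an elliptic system with polynomial coefficients, so it is real analytic. Hence $f\equiv0$.
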